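\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Lempert domains in $\mu$-synthesis]{All domains of $2\times2$ $\mu$-synthesis are Lempert domains, and none of higher rank is $\C$-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
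In $\mu$-synthesis, a linear space $E$ of matrices determines a bounded domain $\Omega_E$. Four particular spaces of $2\times2$ matrices give the symmetrized bidisc, the tetrablock, the pentablock and the hexablock. We show that, for every space of $2\times2$ matrices, $\Omega_E$ is exhausted by real-analytic strongly linearly convex domains and is a Lempert domain. The same holds for several series of rank two spaces of unbounded dimension. On the other hand, $\Omega_E$ is never $\C$-convex if $E$ contains a matrix of rank at least three. Hence, if $E\subset M_n(\C)$ contains an invertible matrix, such an exhaustion exists exactly when $n\le2$. We also determine all unital structures and all block structures for which $\Omega_E$ is a Lempert domain.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lempert domains and exhaustions}
For a domain $D\subset\C^N$ we write $c_D$, $k_D$, $\ell_D$ for the Carath\'eodory distance, the Kobayashi distance and the Lempert function, and $\gamma_D$, $\kappa_D$ for the Carath\'eodory--Reiffen and Kobayashi--Royden metrics; see \cite{JP}. A \emph{Lempert domain} is a taut domain with $c_D=\ell_D$.

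For a real $C^2$ function $r$ and $g\in\C^N$ put
\[
 \mathcal L_r(g)=\sum_{j,k}r_{z_j\bar z_k}g_j\bar g_k,\qquad
 \mathcal H_r(g)=\sum_{j,k}r_{z_jz_k}g_jg_k .
\]
A bounded domain with defining function $r$ is \emph{strongly linearly convex} if $\mathcal L_r(g)>|\mathcal H_r(g)|$ on its boundary whenever $g\ne0$ and $\partial r(g)=0$. By a \emph{strongly linearly convex exhaustion} of $D$ we mean a sequence $D_1\Subset D_2\Subset\cdots$ of such domains, with real-analytic boundaries and with union $D$.

For $N\ge2$ an exhaustion of this kind has two consequences. First, $D$ is $\C$-convex, that is, its nonempty intersections with complex lines are connected and simply connected \cite[Section~2.5]{APS}. Second, Lempert's theorem \cite{Lem,KW} passes to the limit and gives
\begin{equation}\label{eq:lempert}
 c_D=k_D=\ell_D,\qquad \gamma_D=\kappa_D;
\end{equation}
see \cite[Proposition~9.1]{Ed}. Bounded $\C$-convex domains with sufficiently regular boundary are exhausted by smooth strongly linearly convex ones \cite{Jac,EdC1,Gup}. The domains considered here have corners, and their $\C$-convexity is itself in question.

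\subsection{The domain of a matrix structure}
A \emph{structure} is a nonzero linear subspace $E\subset M_{m\times n}(\C)$. Its \emph{rank} is the largest rank of its elements. Let $B_E$ be the open unit ball of $E$ in the operator norm. Let $\mathcal P_E$ be the space of polynomials on $E$ spanned by $1$ and the minors of all orders. Define
\[
 \Omega_E=\{p\in\mathcal P_E:\ p(0)=1,\ p(X)\ne0\text{ for all }X\in\overline{B_E}\}.
\]
This is a bounded domain in the affine space $\{p(0)=1\}$, which we identify with $\C^N$. The polynomials $X\mapsto\det(I-AX)$ span $\mathcal P_E$. Such a polynomial lies in $\Omega_E$ exactly when $\mu_E(A)<1$, where $\mu_E$ is Doyle's structured singular value \cite{Doy}.

The structures
\[
 \begin{pmatrix}z&0\\0&z\end{pmatrix},\qquad
 \begin{pmatrix}z_1&0\\0&z_2\end{pmatrix},\qquad
 \begin{pmatrix}z&w\\0&z\end{pmatrix},\qquad
 \begin{pmatrix}z_1&w\\0&z_2\end{pmatrix}
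\]
give the symmetrized bidisc $\mathbb G_2$, the tetrablock \cite{AWY}, the pentablock \cite[Theorem~5.2]{ALY} and the hexablock \cite{BPT}. In the last case, for instance,
\[
 p=1-x_1z_1-x_2z_2+x_3z_1z_2-aw,
\]
and $\overline{B_E}$ is given by $z_1,z_2\in\overline\D$ and $|w|^2\le(1-|z_1|^2)(1-|z_2|^2)$.

The Lempert property is due to Agler--Young and Costara \cite{AY,Cos} for $\mathbb G_2$, and to Edigarian--Kosi\'nski--Zwonek \cite{EKZ} for the tetrablock. The symmetric $2\times2$ matrices give a copy of the Ghosh--Zwonek domain $\mathbb L_4$ \cite{PT}, which is a Lempert domain by \cite{EdL}. Pflug and Zwonek \cite{PZ} found a strongly linearly convex exhaustion of $\mathbb G_2$. The work closest to ours is that of Edigarian \cite{Ed}, who constructed one for the hexablock and restricted it to the other three domains.

Negative results are known for special structures. The structure $\C I_n$ gives the symmetrized polydisc $\mathbb G_n$. For $n\ge3$, Nikolov, Pflug and Zwonek proved that $\ell_{\mathbb G_n}$ is not a distance \cite{NPZ1} and that $\mathbb G_n$ is not $\C$-convex \cite{NPZ2}. Zapa\l owski \cite{Zap} carried such conclusions over to many structures made of scalar blocks.

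\subsection{Main results}
We determine the range of validity of the exhaustion theorem among all nonsingular structures.

\begin{theorem}\label{thm:main}
Let $E\subset M_n(\C)$ be a linear subspace containing an invertible matrix. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega_E$ has a strongly linearly convex exhaustion;
\item $\Omega_E$ is $\C$-convex;
\item $n\le2$.
\end{enumerate}
\end{theorem}

For $n=1$ the domain is a disc. For $n\ge2$ the theorem follows from two more general statements.

\begin{theorem}\label{thm:positive}
The domain $\Omega_E$ has a strongly linearly convex exhaustion in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E$ is any structure in $M_2(\C)$;
\item $E=M_{2\times n}(\C)$, $n\ge2$;
\item $E$ consists of all matrices $\left(\begin{smallmatrix}a&u\\v&0\end{smallmatrix}\right)\in M_{m\times n}(\C)$, $m,n\ge2$, where $a\in\C$, $u$ is a row and $v$ is a column, or of all such matrices with $a=0$.
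\end{enumerate}
The exhausting domains can be taken to be components of sublevel sets of real polynomials.
\end{theorem}

\begin{theorem}\label{thm:negative}
If $E$ has rank at least three, then some complex line meets $\Omega_E$ in a disconnected set.
\end{theorem}

A structure $E\subset M_n(\C)$ is \emph{unital} if $I_n\in E$. A \emph{block structure} is a block diagonal sum of spaces of the forms $\C I_k$ and $M_{k\times l}(\C)$.

\begin{corollary}\label{cor:lempert}
All the domains in Theorem~\ref{thm:positive} are Lempert domains and satisfy \eqref{eq:lempert}. If $E$ is a unital structure or a block structure, then $\Omega_E$ is a Lempert domain if and only if $E$ has rank at most two.
\end{corollary}

The proof in \cite{Ed} rests on a normal form under projective automorphisms and gives a closed formula. We have no normal form for a general structure, and our exhaustion is not given by a closed formula. We work instead with a nonsmooth potential defined by a maximum, and control its corners by holomorphic discs of degree two.

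Two questions are left open. We do not classify the remaining structures of rank two; Example~\ref{ex:ranktwo} shows that some of them give domains which are not $\C$-convex. In rank at least three, we disprove the Lempert property only when $E$ contains a partial isometry of rank at least three.

Sections~\ref{sec:potential}--\ref{sec:smoothing} contain the proof of Theorem~\ref{thm:positive}. Theorem~\ref{thm:negative} is proved in Section~\ref{sec:negative}, and Corollary~\ref{cor:lempert} in Section~\ref{sec:metrics}.

\section{The potential and its boundary behaviour}\label{sec:potential}

Put $h(X)=\det(I-XX^*)$. In terms of singular values, $h=\prod(1-s_j^2)$. By the Cauchy--Binet formula, $h$ is a real linear combination of functions $|g|^2$ with $g\in\mathcal P_E$. For $0<\eps<1$ set
\begin{align*}
 B^\eps&=\{X\in B_E:h(X)>\eps\},\\
 \Omega^\eps&=\{p\in\mathcal P_E:p(0)=1,\ p\ne0\text{ on }\overline{B^\eps}\}.
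\end{align*}
The set $B^\eps$ is a balanced neighbourhood of $0$, and $\|X\|\le\sqrt{1-\eps}$ on its closure.

The sets $\Omega_E$ and $\Omega^\eps$ are open. They are bounded, because on each line through $0$ their elements are polynomials of bounded degree whose zeros stay uniformly away from $0$. The homotopy $p\mapsto p(t\,\cdot)$, $0\le t\le1$, shows that they are contractible.

Fix $\eps$ and define
\begin{equation}\label{eq:phi}
 \varphi(p)=\log\max_{X\in\overline{B^\eps}}\frac{h(X)-\eps}{|p(X)|^2},\qquad p\in\Omega^\eps .
\end{equation}
For the diagonal structure and $\eps=0$, the function $e^{-\varphi}$ is the squared fibre radius of the hexablock used in \cite{BPT,Ed}. We take $\eps>0$ for the sake of the next lemma.

\begin{lemma}\label{lem:proper}
The function $\varphi$ is continuous, is bounded below by $\log(1-\eps)$, and tends to $+\infty$ at $\partial\Omega^\eps$.
\end{lemma}

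\begin{proof}
Continuity is clear, and $X=0$ gives the lower bound. A polynomial $p\in\partial\Omega^\eps$ vanishes at some $X\in\overline{B^\eps}\setminus\{0\}$. The function $t\mapsto h(tX)$ has negative derivative at $t=1$. Hence, for some $C>0$ and all $t<1$ near $1$,
\[
 h(tX)-\eps\ge C^{-1}(1-t),\qquad |p(tX)|\le C(1-t).
\]
Therefore $\liminf_{p'\to p}e^{\varphi(p')}\ge C^{-3}(1-t)^{-1}$, and we let $t\to1$.
\end{proof}

\section{Quadratic discs through two points}\label{sec:discs}

A \emph{quadratic disc} in $B^\eps$ is a holomorphic map $f$ from a neighbourhood of $\overline\D$ to $E$ with the following properties:
\begin{itemize}
\item $f(\D)\subset B^\eps$, and $h\circ f=\eps$ on $\partial\D$;
\item there is a polynomial $\delta$ without zeros in $\overline\D$ such that $\delta\cdot(g\circ f)$ is a polynomial of degree at most two for every $g\in\mathcal P_E$.
\end{itemize}

\begin{proposition}\label{prop:discs}
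Let $E$ be as in Theorem~\ref{thm:positive}. Any two distinct points $X_0,X_1\in B^\eps$ lie in $f(\D)$ for some quadratic disc $f$.
\end{proposition}

\begin{proof}[Proof in case \textup{(i)}]
We may replace $E$ by the span of $X_0$ and $X_1$. If this is a line, take $f(\lambda)=\lambda X$ with $X\in\partial B^\eps$. So assume that $X_0,X_1$ form a basis of $E$.

\smallskip
\emph{Step 1: a quadric model.}
Put $\beta=\sqrt{1-\eps}$. Takagi's factorization gives linear coordinates $z=(z_1,z_2)$ on $E$ such that
\[
 |z|^2=\beta^{-2}\tr XX^*,\qquad
 q(z):=\beta^{-1}\det X=\tfrac12(\beta_1z_1^2+\beta_2z_2^2),
\]
with $\beta_j\ge0$. Since $2|\det X|\le\tr XX^*$, we have $\beta_j\le\beta<1$. On $\C^4$ define
\begin{align*}
 \langle Z,Z'\rangle&=Z_0\bar Z_0'-Z_1\bar Z_1'-Z_2\bar Z_2'+Z_3\bar Z_3',\\
 TZ&=(\bar Z_3,\beta_1\bar Z_1,\beta_2\bar Z_2,\bar Z_0),\\
 Q(Z,Z')&=\langle Z,TZ'\rangle .
\end{align*}
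The form $Q$ is symmetric and bilinear, and $\iota(z)=(1,z_1,z_2,q(z))$ is a null vector of $Q$. If $X,X'$ have coordinates $z,z'$, then
\begin{align}
 \beta^2\langle\iota(z),\iota(z')\rangle&=\det(I-XX'^*)-\eps,\label{eq:herm}\\
 1-\sum_j\beta_jz_jz_j'+q(z)q(z')&=\det(I-\beta^{-1}X\adj X').\label{eq:bilin}
\end{align}
When $h(X)\ge\eps$, the singular values of $X$ are both at most $\beta$ or both greater than $1$. The first alternative holds exactly when $|q(z)|<1$.

Let
\[
 \mathcal N=\{[Z]\in\mathbb{CP}^3:Q(Z,Z)=0,\ \langle Z,Z\rangle>0\}.
\]
On $\mathcal N$ we have $|Z_0|\ne|Z_3|$, since otherwise
\[
 |Z_0|^2+|Z_3|^2=|2Z_0Z_3|\le|Z_1|^2+|Z_2|^2.
\]
Thus $\mathcal N$ is the disjoint union of two relatively open parts. The part $\mathcal G$ where $|Z_3|<|Z_0|$ is the image of $B^\eps$ under $\iota$. The other part is obtained by interchanging $Z_0$ and $Z_3$. We record two facts.
\begin{enumerate}[label=(N\arabic*)]
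\item Every holomorphic map $\C\to\mathcal N$ is constant, since each part is bounded in an affine chart.
\item No two points of $\mathcal G$ are orthogonal for $\langle\cdot,\cdot\rangle$. This follows from \eqref{eq:herm} and Hua's inequality $|\det(I-XX'^*)|^2\ge h(X)h(X')$ for contractions \cite{Hua}.
\end{enumerate}

\smallskip
\emph{Step 2: the choice of a plane.}
Let $z^0,z^1$ be the coordinates of $X_0,X_1$. For $\sigma\in\overline\D$ define $l=l(\sigma)\in\C^2$ by
\begin{equation}\label{eq:l}
 \sum_jz_j^i\,\bar l_j=1+\sigma q(z^i),\qquad i=0,1.
\end{equation}
The vector $l$ depends continuously on $\sigma$, and $l\ne0$ because $|q(z^i)|<1$. For $\rho>0$ put
\[
 d_j(\rho)=\beta_j^2+\rho(1-\beta_j^2),\qquad
 F(\rho,\sigma)=\sum_j\frac{|l_j|^2}{d_j(\rho)} .
\]
As a function of $\rho$, $F$ decreases strictly to $0$. Hence
\[
 \rho(\sigma)=\inf\{\rho>0:F(\rho,\sigma)\le1+|\sigma|^2\}\in[0,\infty)
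\]
is continuous, and so is
\[
 \Phi(\sigma)=\frac12\sum_{\beta_j>0}\frac{\beta_j\,\bar l_j^{\,2}}{d_j(\rho(\sigma))},
\]
where $d_j(0)=\beta_j^2$. Moreover $|\Phi(\sigma)|\le\frac\beta2(1+|\sigma|^2)\le\beta$. By Brouwer's theorem there is a $\sigma$ with $\Phi(\sigma)=\sigma$. Fix it, and write $\rho=\rho(\sigma)$.

We claim that $\rho>0$. Otherwise $l_j=0$ whenever $\beta_j=0$. Put $y_j=\bar l_j/\beta_j$ if $\beta_j>0$, and $y_j=0$ if $\beta_j=0$. Then $q(y)=\sigma\in\D$ and $|y|^2\le1+|\sigma|^2$. So the matrix $X'$ with coordinates $y$ satisfies $h(X')\ge\eps$ and $\|X'\|\le\beta$. By \eqref{eq:l} and \eqref{eq:bilin}, $\det(I-\beta^{-1}X_0\adj X')=0$. This is impossible, as $\|\beta^{-1}X_0\adj X'\|\le\beta$.

Consequently $F(\rho,\sigma)=1+|\sigma|^2$. Set
\[
 w_j=l_j/d_j(\rho),\qquad W=(1,w_1,w_2,\bar\sigma),\qquad P=(1,l_1,l_2,\bar\sigma).
\]
By \eqref{eq:l}, the three-dimensional space $P^\perp=\{Z:\langle Z,P\rangle=0\}$ contains $\iota(z^0)$ and $\iota(z^1)$. The equations $F=1+|\sigma|^2$ and $\Phi(\sigma)=\sigma$ say that it also contains $W$ and $TW$.

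\smallskip
\emph{Step 3: an adapted basis.}
With $V=W-T^2W$ we have
\begin{equation}\label{eq:P}
 P=\rho W+(1-\rho)T^2W=W+(\rho-1)V=T^2W+\rho V .
\end{equation}
Put $s=(\rho-1)/\rho<1$ and
\[
 a=-\langle W,V\rangle=\sum_j(1-\beta_j^2)|w_j|^2,\qquad
 b=-\langle TW,V\rangle=\sum_j\beta_j(1-\beta_j^2)\bar w_j^2 .
\]
Then $|b|<a$. Pairing \eqref{eq:P} with $W$ and $TW$, and using the symmetry of $Q$, gives
\begin{align*}
 \langle W,W\rangle&=\rho sa,&\langle TW,W\rangle&=\rho sb,&\langle TW,TW\rangle&=\rho a,\\
 Q(W,W)&=\rho s\bar b,&Q(W,TW)&=\rho a,&Q(TW,TW)&=\rho b.
\end{align*}
Let $t=\bigl(a+\sqrt{a^2-s|b|^2}\bigr)^{-1}$ and
\[
 A=TW-tb\,W,\qquad A'=W-st\bar b\,TW .
\]
The numbers $Q(A,A)$, $Q(A',A')$ and $\langle A,A'\rangle$ equal $\rho b$, $\rho s\bar b$ and $\rho sb$, respectively, multiplied by $1-2at+s|b|^2t^2$. This factor is zero, so all three vanish. The same relation gives
\[
 Q(A,A')=\langle A,A\rangle=2\rho t(a^2-s|b|^2)>0 .
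\]
Thus $A,A'$ form a basis of $\Pi=\operatorname{span}(W,TW)$, and $Q$ is nondegenerate on $\Pi$.

Choose a nonzero $Y\in P^\perp$ which is $Q$-orthogonal to $\Pi$. Then $\langle Y,TW\rangle=\langle Y,T^2W\rangle=0$. Since $\rho>0$, \eqref{eq:P} gives $\langle Y,W\rangle=0$ as well. Hence $A,Y,A'$ is a basis of $P^\perp$ which is orthogonal for $\langle\cdot,\cdot\rangle$.

\smallskip
\emph{Step 4: the disc.}
Let $\mathcal C$ be the conic $\{[Z]:Z\in P^\perp,\ Q(Z,Z)=0\}$.

Suppose that $Q(Y,Y)\ne0$. After rescaling $A'$, the conic is parametrized by $Z(\lambda)=A+\lambda Y+\lambda^2A'$, $\lambda\in\mathbb{CP}^1$. Here
\[
 \langle Z(\lambda),Z(\lambda)\rangle
 =\langle A,A\rangle+\langle Y,Y\rangle|\lambda|^2+\langle A',A'\rangle|\lambda|^4
\]
is a polynomial of degree at most two in $|\lambda|^2$, positive at $0$. So each component of $\mathcal C\cap\mathcal N$ is rotation invariant and contains $[A]$ or $[A']$. By (N1), it is a round disc in the parameter.

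Suppose that $Q(Y,Y)=0$. Then $\mathcal C$ consists of the two lines $A+\lambda Y$ and $A'+\lambda Y$, and $\langle Y,Y\rangle<0$ by (N1). Again each component of $\mathcal C\cap\mathcal N$ is a round disc centred at $[A]$ or $[A']$.

In both cases (N2) shows that only one component lies in $\mathcal G$. It contains $[\iota(z^0)]$ and $[\iota(z^1)]$. After a change of parameter it is $\{[Z(\lambda)]:\lambda\in\D\}$, where $Z$ is a nowhere vanishing vector polynomial of degree at most two and $\langle Z,Z\rangle=0$ on $\partial\D$. Since $B^\eps$ is bounded, $Z_0$ has no zero in $\overline\D$. Take $f=(Z_1,Z_2)/Z_0$ and $\delta=Z_0$. The functions $1,z_1,z_2,q$ span $\mathcal P_E$, and $\delta\cdot(\iota\circ f)=Z$. Therefore $f$ is a quadratic disc.
\end{proof}

\begin{proof}[Proof in cases \textup{(ii)} and \textup{(iii)}]
It suffices to find a structure $E'\subset M_2(\C)$, a constant $0<b\le1$ and an affine map $\Theta:E'\to E$ whose image contains $X_0,X_1$, such that
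\[
 \Theta^{-1}(B_E)=B_{E'},\qquad h\circ\Theta=b\,h,\qquad
 \mathcal P_E\circ\Theta\subset\mathcal P_{E'} .
\]
Indeed, then $b\ge h(X_0)>\eps$, and $\Theta$ carries quadratic discs for $(E',\eps/b)$ to quadratic discs for $(E,\eps)$.

In case (ii), after right multiplication by a unitary matrix, $X_0$ and $X_1$ have the same last $n-2$ columns. Call this block $S$. Take $E'=M_2(\C)$ and
\[
 \Theta(Y)=\bigl((I-SS^*)^{1/2}Y,\ S\bigr),\qquad b=\det(I-SS^*).
\]

In case (iii), $h=(1-|u|^2)(1-|v|^2)-|a|^2$, the ball is $\{h>0,\ |u|<1,\ |v|<1\}$, and the minors of order two span the same space as the products $u_iv_j$. After unitary changes of $u$ and $v$, write $u=(u_1,u')$ and $v=(v_1,v')$, where $u',v'$ are the same for $X_0$ and $X_1$. Put $r_1=\sqrt{1-|u'|^2}$ and $r_2=\sqrt{1-|v'|^2}$. Define $\Theta$ by keeping $u',v'$ fixed and setting
\[
 a=r_1r_2Y_{11},\qquad u_1=r_1Y_{12},\qquad v_1=r_2Y_{21}.
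\]
Here $b=r_1^2r_2^2$, and $E'$ is $\{Y_{22}=0\}$ or $\{Y_{11}=Y_{22}=0\}$, respectively.
\end{proof}

\section{The supporting inequality}\label{sec:support}

In this section and the next, $E$ is as in Theorem~\ref{thm:positive}. Call $X$ \emph{active} for $p\in\Omega^\eps$ if it realizes the maximum in \eqref{eq:phi}. Active points form a compact subset of $B^\eps$. Let $\Xi(p)$ be the convex hull of the linear functionals
\[
 g\longmapsto-\frac{g(X)}{p(X)},\qquad X\text{ active},
\]
on $\C^N=\{g\in\mathcal P_E:g(0)=0\}$.

\begin{proposition}\label{prop:support}
Let $p,p+g\in\Omega^\eps$, and assume that $|\xi(g)|\le1/2$ for all $\xi\in\Xi(p)$. Then
\begin{equation}\label{eq:support}
 \varphi(p+g)\ge\varphi(p)-\log|1-\xi(g)|^2\qquad\text{for all }\xi\in\Xi(p).
\end{equation}
\end{proposition}

For the functional of a single active point, this is immediate from \eqref{eq:phi}. The discs are needed to pass to convex combinations.

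\begin{proof}
Put $p'=p+g$ and $v=e^{(\varphi(p)-\varphi(p'))/2}$. We must show that $|\zeta|\ge v$ on the convex hull of the compact planar set $\{p'(X)/p(X):X\text{ active}\}$. This hull does not contain $0$, so its point nearest to $0$ lies on a segment between two points of the set. It is therefore enough to treat the segment $[\zeta_0,\zeta_1]$, where $\zeta_j=p'(X_j)/p(X_j)$ and $X_0\ne X_1$ are active.

Take a quadratic disc $f$ through $X_0,X_1$. Make a M\"obius change of parameter, multiplying $\delta$ by the square of its denominator, so that $X_0=f(0)$ and $X_1=f(\infty)$. The unit disc becomes a round disc $\Delta\subset\mathbb{CP}^1$ containing $0$ and $\infty$. For $k\in\mathcal P_E$, the function $\hat k=\delta\cdot(k\circ f)$ is still a polynomial of degree at most two. Rescaling $\delta$ and the parameter, we arrange that
\[
 \hat p(\lambda)=1+(\alpha+i\gamma)\lambda+\lambda^2,\qquad\alpha,\gamma\in\mathbb R .
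\]
Then $\hat p'$ has constant coefficient $\zeta_0$ and leading coefficient $\zeta_1$.

The function $H=e^{-\varphi(p)}|\delta|^2(h\circ f-\eps)$ is a real polynomial of degree at most two in each of $\lambda$ and $\bar\lambda$. It is positive on $\Delta$ and zero on $\partial\Delta$. Write
\[
 H-|\hat p|^2=\sum_{j,k=0}^2b_{jk}\lambda^j\bar\lambda^k .
\]
This function is nonpositive on $\Delta$. It vanishes at $0$ because $X_0$ is active, so $b_{00}=b_{10}=b_{01}=0$. The same argument in the coordinate $1/\lambda$ gives $b_{22}=b_{21}=b_{12}=0$. Set $w(\lambda)=1+i\gamma\lambda+\lambda^2$. For real $y$ we obtain
\begin{equation}\label{eq:axis}
 w(iy)=1-\gamma y-y^2,\qquad H(iy)=w(iy)^2+Ky^2,
\end{equation}
where $K=\alpha^2+b_{11}-2\Re b_{20}$.

The circle $i\mathbb R\cup\{\infty\}$ meets the round disc $\Delta$ in a connected set containing $0$ and $\infty$. So $\Delta$ contains one of the two imaginary half-axes. Each half-axis contains a zero of $w$, and hence \eqref{eq:axis} forces $K>0$. It follows that $H>0$ on the whole imaginary axis. The circle therefore misses $\partial\Delta$ and lies in $\Delta$. Consequently $\Delta$ contains one of the two closed half-planes bounded by this circle; call it $\Sigma$.

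On the imaginary axis, \eqref{eq:phi} and \eqref{eq:axis} give $|\hat p'|^2\ge v^2H\ge v^2|w|^2$. The function $w/\hat p'$ has no pole in $\Sigma\cup\{\infty\}$, so $|w/\hat p'|\le1/v$ there. If $|\zeta|<v$, it follows that $\hat p'-\zeta w$ has degree two and that both its roots lie in the open half-plane opposite to $\Sigma$. Their product cannot be a nonpositive real number, that is,
\[
 \frac{\zeta_0-\zeta}{\zeta_1-\zeta}\notin(-\infty,0].
\]
Thus $\zeta\notin[\zeta_0,\zeta_1]$, as required.
\end{proof}

\section{Smoothing and exhaustion}\label{sec:smoothing}

We first remove the corners of $\varphi$ by Moreau's infimal convolution \cite{Mor}. The remaining steps, mollification and a small quadratic perturbation, follow the scheme of \cite{Jac,EdC1}. In this section $\langle\cdot,\cdot\rangle$ is the Euclidean product on $\C^N$.

\begin{lemma}\label{lem:smooth}
Let $U\Subset\Omega^\eps$ be open and let $\eta>0$. There is a real polynomial $u$ such that, on $\overline U$, we have $|u-\varphi|<\eta$ and
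\begin{equation}\label{eq:hess}
 \mathcal L_u(g)+\Re\mathcal H_u(g)\ge-|\partial u(g)|^2-\eta|g|^2,\qquad g\in\C^N.
\end{equation}
\end{lemma}

\begin{proof}
Take an open set $U'$ with $U\Subset U'\Subset\Omega^\eps$. For $x\in U'$ and $s>0$ put
\[
 \varphi_s(x)=\min_{y\in\Omega^\eps}\bigl(\varphi(y)+|x-y|^2/s\bigr).
\]
By Lemma~\ref{lem:proper} the minimum is attained, and minimizers satisfy $|x-y|^2=O(s)$ uniformly. Hence $\varphi_s\to\varphi$ uniformly on $U'$. For small $s$ all minimizers $y$ lie in a fixed compact subset of $\Omega^\eps$, on which the elements of $\Xi(y)$ have norm at most some $M>0$. Assume also that $8M^2s\le1$.

Let $y$ be a minimizer for $x$, and put $\xi=\langle\cdot,x-y\rangle/s$. By Danskin's formula for the derivative of a maximum \cite{Dan}, the one-sided derivative of $\varphi$ at $y$ in a direction $g$ is $\max_{\xi'\in\Xi(y)}2\Re\xi'(g)$. Minimality shows that this is at least $2\Re\xi(g)$ for every $g$. Since $\Xi(y)$ is compact and convex, $\xi\in\Xi(y)$. In particular $|x-y|\le Ms$.

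Now let $x+g\in U'$ with $|g|\le1/(4M)$, and let $y+k$ be a minimizer for $x+g$. Then $|k|\le|g|+2Ms\le1/(2M)$, so Proposition~\ref{prop:support} applies to $y$ and $y+k$. Put
\[
 R(g)=\varphi_s(x+g)-\varphi_s(x)-2\Re\xi(g),\qquad
 \omega(\zeta)=-\log|1-\zeta|^2-2\Re\zeta .
\]
Using \eqref{eq:support} for the lower bound, and $y$ as a competitor for the upper bound, we get
\begin{equation}\label{eq:twosided}
 \omega(\xi(k))+|g-k|^2/s\le R(g)\le|g|^2/s .
\end{equation}
For $|\zeta|\le1/2$ we have $|\omega(\zeta)|\le2|\zeta|^2$ and $\omega(\zeta)=\Re\zeta^2+O(|\zeta|^3)$. Thus \eqref{eq:twosided} gives $|g-k|^2\le|g|^2+|k|^2/4$, whence $|k|\le4|g|$. So the minimizer is unique and locally Lipschitz in $x$, and $R(g)=O(|g|^2)$. It follows that $\partial\varphi_s(x)=\xi$ and that $\varphi_s$ is locally of class $C^{1,1}$. Moreover,
\[
 |\xi(k)^2-\xi(g)^2|\le5M^2|g||g-k|\le|g-k|^2/s+7M^4s|g|^2 .
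\]
By \eqref{eq:twosided}, $R(g)\ge\Re\bigl(\xi(g)^2\bigr)-7M^4s|g|^2-O(|g|^3)$. Hence, almost everywhere,
\[
 \mathcal L_{\varphi_s}(g)+\Re\mathcal H_{\varphi_s}(g)\ge-|\partial\varphi_s(g)|^2-7M^4s|g|^2 .
\]

Fix $s$ with $7M^4s<\eta/3$ and $|\varphi_s-\varphi|<\eta/3$. The left side of the last inequality commutes with convolution, and $\partial\varphi_s$ is continuous. So a sufficiently fine mollification of $\varphi_s$ has both required properties on $\overline U$, with $2\eta/3$ in place of $\eta$. Finally, approximate it in the $C^2$ norm on $\overline U$ by a real polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By induction it suffices to find, for each compact connected $L\subset\Omega_E$, a domain $D$ of the required kind with $L\subset D\Subset\Omega_E$.

Choose $0<t<1$ such that no element of $L$ vanishes on $t^{-1}\overline{B_E}$. Then choose $\eps$ with $t\overline{B_E}\subset B^\eps$. The linear automorphism $p\mapsto p(t\,\cdot)$ maps $\Omega^\eps$ onto a domain which contains $L$ and is contained in $\Omega_E$. Since strong linear convexity is affinely invariant, we may assume that $L\subset\Omega^\eps$ and look for $D\Subset\Omega^\eps$.

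Let $\tau_0=\max_L\varphi$ and $U=\{\varphi<\tau_0+4\}$. By Lemma~\ref{lem:proper}, $U\Subset\Omega^\eps$. Choose $C\ge1$ with $|x|\le C$ on $U$, and put $\theta=1/(2C^2)$. Take $u$ from Lemma~\ref{lem:smooth} with $\eta=\theta/4$, and set
\[
 r(x)=u(x)+\theta|x|^2 .
\]
Then $|r-\varphi|<1$ on $\overline U$. If $\partial r(g)=0$ at a point of $U$, then $|\partial u(g)|^2\le\theta^2C^2|g|^2=\theta|g|^2/2$. So \eqref{eq:hess} gives $\mathcal L_r(g)+\Re\mathcal H_r(g)\ge\theta|g|^2/4$. Applying this to all unimodular multiples of $g$, we obtain
\[
 \mathcal L_r(g)-|\mathcal H_r(g)|\ge\theta|g|^2/4 .
\]

Choose a regular value $\tau\in(\tau_0+1,\tau_0+3)$ of $r$. We have $r<\tau$ on $L$ and $r>\tau$ on $\partial U$. The component $D$ of $\{r<\tau\}$ containing $L$ is therefore relatively compact in $U$. Its boundary is regular, real-analytic and strongly linearly convex.
\end{proof}

\section{Structures of rank at least three}\label{sec:negative}

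\begin{lemma}\label{lem:winding}
Let $E$ be any structure, let $X_0,X_1\in\overline{B_E}$, and put $\zeta(p)=p(X_0)/p(X_1)$. Suppose that $\zeta$ maps some path in $\Omega_E$ to a closed curve with nonzero winding number about $0$. Then some complex line meets $\Omega_E$ in a disconnected set.
\end{lemma}

\begin{proof}
Since $\Omega_E$ is contractible, $\zeta$ has a continuous logarithm on it. At the two endpoints of the path, $\zeta$ has the same value and $\log\zeta$ has different values. On the line through the endpoints $\zeta$ is constant, so $\log\zeta$ is locally constant on the intersection of this line with $\Omega_E$. Hence the endpoints lie in different components of the intersection.
\end{proof}

To apply the lemma, we construct a polynomial with exactly two zeros on $\overline{B_E}$, both nondegenerate. We then rotate its differential at one zero while keeping the differential at the other fixed. The rank hypothesis is used in both steps.

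\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Here $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote Euclidean norms and products. We shall twice use the inequality
\begin{equation}\label{eq:far}
 1-\frac{\Re\langle x,y\rangle}{|y|^2}\ge\frac{|x-y|^2}{2|y|^2},\qquad |x|\le|y|\ne0 .
\end{equation}

\emph{Step 1: a polynomial with two zeros.}
Let $X_0$ maximize $|X|$ on $\overline{B_E}$. Write $Y=X-X_0$ and $p_0(X)=1-\langle X,X_0\rangle/|X_0|^2$. By \eqref{eq:far},
\begin{equation}\label{eq:p0}
 \Re p_0(X)\ge\frac{|Y|^2}{2|X_0|^2}\qquad\text{on }\overline{B_E}.
\end{equation}
Let $\Lambda^kY$ be the vector of minors of $Y$ of order $k$. Its components belong to $\mathcal P_E$ as functions of $X$. On $\overline{B_E}\setminus\{X_0\}$, the quotient $|\Lambda^2Y|/|p_0|$ has a finite supremum $C_2$. The quotient $|\Lambda^3Y|/|p_0|$ tends to $0$ at $X_0$, and its supremum $C_3$ is positive because $E$ has rank at least three.

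For $\eta>0$ with $\eta C_2<C_3$ set
\[
 \Psi(X)=(\eta\Lambda^2Y,\Lambda^3Y),\qquad\psi=\Psi/p_0 .
\]
Then $|\psi|$ attains its supremum $R\ge C_3$ at a point $X_1\in\overline{B_E}\setminus\{X_0\}$, and $\Lambda^3(X_1-X_0)\ne0$. Define
\[
 P=p_0-R^{-2}\langle\Psi,\psi(X_1)\rangle\in\mathcal P_E .
\]
We have $P(X_0)=P(X_1)=0$ and
\[
 |P-p_0|\le\eta^2C_2C_3^{-2}|\Lambda^2Y|+O(|Y|^3).
\]
By \eqref{eq:p0}, we can fix $\eta$ so small that, for some $c>0$,
\begin{equation}\label{eq:nearX0}
 \Re P(X)\ge c|X-X_0|^2\qquad\text{for }X\in\overline{B_E}\text{ near }X_0 .
\end{equation}

Next we recover $X$ from $\Psi(X)$. For a $3\times3$ matrix $S=UYV$, with $U,V$ constant, both $\adj S$ and $\det S$ are linear functions of $\Psi(X)$. Whenever $\adj S$ is invertible,
\[
 S=\det S\,(\adj S)^{-1}.
\]
Since $X_1-X_0$ has rank at least three, the pairs $(U,V)$ for which $U(X_1-X_0)V$ is invertible are dense. Finitely many of the corresponding matrices $S$ therefore determine $Y$ linearly. This gives a holomorphic $E$-valued map $\Theta$, homogeneous of degree zero on an open complex cone containing $\Psi(X_1)$, such that $\Theta(\Psi(X))=X$ whenever $\Psi(X)$ lies in that cone.

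As $\Theta$ is Lipschitz near $\psi(X_1)$ and $B_E$ is bounded, we have $|X-X_1|\le C|\psi(X)-\psi(X_1)|$ on $\overline{B_E}\setminus\{X_0\}$. Apply \eqref{eq:far} to $\psi(X)$ and $\psi(X_1)$. After decreasing $c$, we get
\begin{equation}\label{eq:nearX1}
 \Re\frac{P(X)}{p_0(X)}\ge c|X-X_1|^2\qquad\text{on }\overline{B_E}\setminus\{X_0\}.
\end{equation}
In particular, $X_0$ and $X_1$ are the only zeros of $P$ in $\overline{B_E}$.

\smallskip
\emph{Step 2: rotation at $X_0$.}
Let $L$ be the differential of $P\circ\Theta$ at $\Psi(X_1)$, and put $u=L\circ\Psi\in\mathcal P_E$. Homogeneity gives $L(\Psi(X_1))=0$. Since $P=P\circ\Theta\circ\Psi$ near $X_1$, and $\Psi$ vanishes to second order at $X_0$,
\begin{equation}\label{eq:u}
 P-u=O(|X-X_1|^2),\qquad u=O(|X-X_0|^2).
\end{equation}
For $a\in\C$ set
\[
 P_a=P+a(P-u)=(1+a)P-au .
\]
By \eqref{eq:nearX0}--\eqref{eq:u}, $|P-u|\le C|P|$ on $\overline{B_E}$. So, for all small $a$, the zeros of $P_a$ in $\overline{B_E}$ are exactly $X_0$ and $X_1$. The same estimates give, for all small $a$,
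\begin{equation}\label{eq:signs}
 \Re\frac{P_a}{1+a}\ge0\ \text{ near }X_0,\qquad
 \Re\frac{P_a}{p_0}\ge0\ \text{ near }X_1,
\end{equation}
on neighbourhoods in $\overline{B_E}$ which do not depend on $a$.

\smallskip
\emph{Step 3: a full turn.}
Fix a small $\theta>0$. For $-1\le t\le1$ let
\[
 1+a_t=e^{it\theta},\qquad b_t=e^{it(\pi-\theta)/2},
\]
so that $\Re b_t\ge\sin(\theta/2)>0$. Choose affine functions $F_t$, depending continuously on $t$, with
\[
 F_t(X_0)=(1+a_t)b_t,\qquad F_t(X_1)=p_0(X_1)\bar b_t .
\]
Shrink the neighbourhoods in \eqref{eq:signs} so that, for all $t$, we have $\Re(F_t/(1+a_t))>0$ on the first and $\Re(F_t/p_0)>0$ on the second. For every $s>0$, the polynomial $P_{a_t}+sF_t$ has no zero in these neighbourhoods. On the rest of $\overline{B_E}$, $|P_{a_t}|$ has a positive lower bound independent of $t$.

Hence, for small $s$, these polynomials have no zeros in $\overline{B_E}$. Dividing them by their values at $0$ gives a path in $\Omega_E$. Along it,
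\[
 \zeta=\frac{F_t(X_0)}{F_t(X_1)}=\frac{e^{i\pi t}}{p_0(X_1)},\qquad-1\le t\le1 .
\]
Lemma~\ref{lem:winding} completes the proof.
\end{proof}

\begin{example}\label{ex:ranktwo}
Rank two alone does not imply $\C$-convexity. Let $E$ consist of the matrices
\[
 \begin{pmatrix}0&z_1&z_2/2\\z_1/2&0&0\\z_2&0&0\end{pmatrix}.
\]
Then $\mathcal P_E$ contains all polynomials of degree at most two, and
\[
 \|X\|^2=\max\{|z_1|^2+|z_2|^2/4,\ |z_1|^2/4+|z_2|^2\}.
\]
The points $X_0=\frac45(1,1)$ and $X_1=\frac45(i,-i)$ lie in $B_E$. Let $\lambda=\frac58(1-i)\in\D$. For $0\le t\le1$, the polynomials $(1-t\lambda z_1)^2$ and $(1-t\bar\lambda z_2)^2$ belong to $\Omega_E$. Along these two paths, $\zeta$ runs from $1$ to $-1$ through the upper and the lower unit semicircle, respectively. By Lemma~\ref{lem:winding}, $\Omega_E$ is not $\C$-convex.
\end{example}

\section{Consequences for invariant distances and metrics}\label{sec:metrics}

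\begin{proof}[Proof of Corollary~\ref{cor:lempert}]
Every $\Omega_E$ is taut. By Montel's theorem, it is enough to consider a locally uniform limit $f$ of holomorphic maps $f_j:\D\to\Omega_E$. If $f(\lambda_0)\notin\Omega_E$, then $f(\lambda_0)(X)=0$ for some $X\in\overline{B_E}$. The functions $\lambda\mapsto f_j(\lambda)(X)$ have no zeros, so Hurwitz's theorem gives $f(\lambda)(X)=0$ for all $\lambda$. Thus $f(\D)\subset\partial\Omega_E$.

The first assertion now follows from Theorem~\ref{thm:positive} and \eqref{eq:lempert}; when $N=1$, the domain is a disc.

A unital structure of rank at most two is $M_1(\C)$ or lies in $M_2(\C)$. A block structure of rank one is a row or a column, and then $\Omega_E$ is a Euclidean ball. A block structure of rank two is $\C I_2$, or $M_{2\times n}(\C)$, or its transpose, or a sum of two blocks each of which is a row or a column. In the last case, $B_E$ and $\mathcal P_E$ are those of Theorem~\ref{thm:positive}(iii) with $a=0$. So all these structures give Lempert domains.

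A unital or block structure of rank $r\ge3$ contains a partial isometry $U$ of rank $r$, and this is all that we shall use. After multiplication by unitary matrices, $U=I_r\oplus0$. View $\mathbb G_r$ as the set of polynomials $P=\sum_{k=0}^rP_k\lambda^k$ with $P_0=1$ and no zero in $\overline\D$. Define
\[
 \pi(p)(\lambda)=p(\lambda U),\qquad
 J(P)(X)=\sum_{k=0}^r\binom rk^{-1}P_k\,e_k(X').
\]
Here $X'$ is the upper left $r\times r$ corner of $X$, and $e_k(X')$ is the sum of its principal minors of order $k$, with $e_0=1$.

Clearly $\pi(\Omega_E)\subset\mathbb G_r$ and $\pi\circ J=\mathrm{id}$. The number $J(P)(X)$ is the value of the symmetric multi-affine polarization of $P$ at the eigenvalues of $X'$. If $\|X\|\le1$, these eigenvalues lie in $\overline\D$. The Grace--Walsh--Szeg\H o coincidence theorem \cite[Section~3.4]{RS} then gives $J(P)(X)=P(\lambda)$ for some $\lambda\in\overline\D$. Hence $J(\mathbb G_r)\subset\Omega_E$.

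Thus $\mathbb G_r$ is a holomorphic retract of $\Omega_E$, and $J$ preserves both the Carath\'eodory distance and the Lempert function. Since $\ell_{\mathbb G_r}$ is not a distance \cite{NPZ1}, we conclude that $c_{\Omega_E}\ne\ell_{\Omega_E}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWY} A. A. Abouhajar, M. C. White, N. J. Young, \emph{A Schwarz lemma for a domain related to $\mu$-synthesis}, J. Geom. Anal. 17 (2007), 717--750.

\bibitem{ALY} J. Agler, Z. A. Lykova, N. J. Young, \emph{The complex geometry of a domain related to $\mu$-synthesis}, J. Math. Anal. Appl. 422 (2015), 508--543.

\bibitem{AY} J. Agler, N. J. Young, \emph{The hyperbolic geometry of the symmetrized bidisc}, J. Geom. Anal. 14 (2004), 375--403.

\bibitem{APS} M. Andersson, M. Passare, R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Birkh\"auser, 2004.

\bibitem{BPT} I. Biswas, S. Pal, N. Tomar, \emph{The hexablock: a domain associated with the $\mu$-synthesis in $M_2(\C)$}, preprint, 2025.

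\bibitem{Cos} C. Costara, \emph{The symmetrized bidisc and Lempert's theorem}, Bull. London Math. Soc. 36 (2004), 656--662.

\bibitem{Dan} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. 14 (1966), 641--664.

\bibitem{Doy} J. Doyle, \emph{Analysis of feedback systems with structured uncertainties}, IEE Proc. D 129 (1982), 242--250.

\bibitem{EdL} A. Edigarian, \emph{A family of Lempert domains}, arXiv:2304.07044.

\bibitem{EdC1} A. Edigarian, \emph{Strongly linearly convex exhaustion of $\C$-convex domains with $C^{1,\alpha}$ boundary}, arXiv:2607.26696.

\bibitem{Ed} A. Edigarian, \emph{Pentablock and hexablock are Lempert domains}, arXiv:2611.39953.

\bibitem{EKZ} A. Edigarian, \L. Kosi\'nski, W. Zwonek, \emph{The Lempert theorem and the tetrablock}, J. Geom. Anal. 23 (2013), 1818--1831.

\bibitem{Gup} N. Gupta, \emph{Strongly linearly convex exhaustion of a class of $\C$-convex domains}, arXiv:2609.35474.

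\bibitem{Hua} L.-K. Hua, \emph{Inequalities involving determinants}, Acta Math. Sinica 5 (1955), 463--470.

\bibitem{Jac} D. Jacquet, \emph{$\C$-convex domains with $C^2$ boundary}, Complex Var. Elliptic Equ. 51 (2006), 303--312.

\bibitem{JP} M. Jarnicki, P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{KW} \L. Kosi\'nski, T. Warszawski, \emph{Lempert theorem for strongly linearly convex domains}, Ann. Polon. Math. 107 (2013), 167--216.

\bibitem{Lem} L. Lempert, \emph{Intrinsic distances and holomorphic retracts}, in: Complex Analysis and Applications '81, Sofia, 1984, 341--364.

\bibitem{Mor} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965), 273--299.

\bibitem{NPZ1} N. Nikolov, P. Pflug, W. Zwonek, \emph{The Lempert function of the symmetrized polydisc in higher dimensions is not a distance}, Proc. Amer. Math. Soc. 135 (2007), 2921--2928.

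\bibitem{NPZ2} N. Nikolov, P. Pflug, W. Zwonek, \emph{An example of a bounded $\C$-convex domain which is not biholomorphic to a convex domain}, Math. Scand. 102 (2008), 149--155.

\bibitem{PT} S. Pal, N. Tomar, \emph{A domain in $\C^4$ and its connection with $\mu$-synthesis problem}, arXiv:2603.01483.

\bibitem{PZ} P. Pflug, W. Zwonek, \emph{Exhausting domains of the symmetrized bidisc}, Ark. Mat. 50 (2012), 397--402.

\bibitem{RS} Q. I. Rahman, G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{Zap} P. Zapa\l owski, \emph{Geometric properties of domains related to $\mu$-synthesis}, J. Math. Anal. Appl. 430 (2015), 126--143.

\end{thebibliography}

\end{document}
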